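\documentclass{amsart}

\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathscr{M}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Upper density estimates via a Sobolev inequality]
{Upper density estimates \\ for nonlocal minimal surfaces \\
via a Sobolev inequality for the stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical points of the fractional perimeter $\Per_s$,
with $s\in(0,1)$, assuming no minimality, stability or regularity.
We prove that their classical perimeter is bounded by the power $1/s$
of their fractional perimeter. This power is optimal. It follows that
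their area satisfies a doubling inequality with a universal constant.
We also show that the min-max nonlocal minimal surfaces of a closed
manifold become dense, for every metric.
\end{abstract}

\maketitle

Let $n\ge2$ and $s\in(0,1)$. For a measurable set $E\subseteq\R^n$ and
a bounded open set $\Omega$, with complement $\CC\Omega$, the fractional
perimeter of \cite{CRS} is
$$ \Per_s(E;\Omega):=\frac12\iint_{\R^{2n}\setminus(\CC\Omega)^2}
\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+s}}\,dx\,dy.$$
The classical perimeter is denoted by $\Per(E;\Omega)$. We call $E$
stationary in $\Omega$ if $\Per_s(E;\Omega)<\infty$ and
$$ \frac{d}{d\tau}\Big|_{\tau=0}\Per_s(\Phi_\tau(E);\Omega)=0$$
whenever $\Phi_\tau$ is the flow of a smooth vector field with compact
support in $\Omega$. For a smooth boundary, this is the equation of
nonlocal minimal surfaces,
$$ {\rm P.V.}\int_{\R^n}\frac{\chi_{\CC E}(y)-\chi_E(y)}{|x-y|^{n+s}}\,dy=0
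\qquad\mbox{for } x\in\partial E\cap\Omega.$$

In the theory of phase coexistence, stationary sets arise as limits of
solutions with bounded energy of the nonlocal Allen--Cahn equation, see
\cite{MSW}. This is the model of \cite{SV}, whose exponent $2s$ is our
$s$. In geometry, they are produced by min-max methods, see \cite{CFS}.
In neither case need they be minimizers.

The area of a stationary boundary has a universal lower density bound,
by \cite{Th}. Upper bounds are known for stable sets, by \cite{CSV}, and
in terms of the Morse index, by \cite{CFS}. For general stationary sets
there is no universal upper bound. Indeed, the layers
$$ E_\varepsilon:=\R^{n-1}\times\bigcup_{k\in\Z}
\big(2k\varepsilon,(2k+1)\varepsilon\big)$$
are stationary by symmetry, and $\Per(E_\varepsilon;B_1)$ is of order
$\varepsilon^{-1}$, while $\Per_s(E_\varepsilon;B_2)$ is of order
$\varepsilon^{-s}$.

So an upper bound has to involve the energy $\Lambda:=\Per_s(E;B_2)$.
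Millot, Sire and Wang \cite{MSW} proved that a stationary boundary has
Minkowski codimension one. Wang, Wei and Wu \cite{WWW} then proved that
$\Per(E;B_1)\le C(n,s,\Lambda)$; see also \cite{IoF} for recent
regularity results. The bound in \cite{WWW} rests on compactness and
quantitative stratification, and it leaves open how the area can grow
with $\Lambda$. We know of no earlier explicit bound, even a polynomial
one. The question is a nonlocal counterpart of the upper bound in Yau's
conjecture on nodal sets (see \cite{DF,Lo}), with $\Lambda^{1/s}$ in the
role of the frequency. Our main result is that the layers are the worst
case.

\begin{thm}\label{MAIN}
Let $E$ be stationary in $B_{2R}$. Then
\begin{equation}\label{main}
\frac{\Per(E;B_R)}{R^{n-1}}\le
C\left(1+\frac{\Per_s(E;B_{2R})}{R^{n-s}}\right)^{1/s},
\end{equation}
where $C$ depends only on $n$ and $s$. The exponent $1/s$ cannot be
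lowered.
\end{thm}

Estimate \eqref{main} reverses the interpolation inequality
\begin{equation}\label{interp}
\frac{\Per_s(E;B_R)}{R^{n-s}}\le
C\left(1+\frac{\Per(E;B_R)}{R^{n-1}}\right)^{s},
\end{equation}
which holds for every set. To check \eqref{interp}, take $R=1$ and
$h:=1/(1+\Per(E;B_1))$. The pairs of points of $B_1$ at distance less
than $h$ contribute at most $Ch^{1-s}\Per(E;B_1)$, and the remaining
pairs at most $Ch^{-s}$.

Since the exponents in \eqref{main} and \eqref{interp} match, we can
also bound the area in a ball by the area in a smaller one.

\begin{thm}\label{DOUB}
If $E$ is stationary in $B_{4R}$, then
\begin{equation}\label{doub1}
\Per_s(E;B_{2R})\le C\big(R^{n-s}+\Per_s(E;B_R)\big).
\end{equation}
If $E$ is stationary in $B_{8R}$, then
\begin{equation}\label{doub2}
\Per(E;B_{2R})\le C\big(R^{n-1}+\Per(E;B_R)\big).
\end{equation}
Here $C$ depends only on $n$ and $s$.
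\end{thm}

In particular, a set that is stationary in every ball has polynomial
area growth, with an exponent depending only on $n$ and $s$. For
classical minimal surfaces \eqref{doub2} is false, as one sees from many
parallel hyperplanes that miss $B_R$.

The argument for \eqref{doub1} has a version on a closed connected
Riemannian manifold $M$ of dimension $n$. There, up to a constant factor,
$\Per_s(E)=\sum_k\lambda_k^{s/2}\langle\chi_E,\phi_k\rangle^2$, where
$(\lambda_k,\phi_k)$ are the eigenpairs of the Laplacian, and
stationarity is defined as above. Caselli, Florit-Simon and Serra
\cite{CFS} constructed by min-max a sequence of stationary sets $E_j$
with $\Per_s(E_j)\ge c\,j^{s/n}$, where $c=c(M,s)>0$.

\begin{thm}\label{DENSE}
For every nonempty open set $O\subseteq M$ there is $C=C(M,O,s)$ such
that any stationary set with $\Per_s(E)>C$ satisfies $0<|E\cap O|<|O|$.
In particular, $\partial E_j$ converges to $M$ in the Hausdorff distance.
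\end{thm}

The density of classical minimal hypersurfaces was proved in \cite{IMN}
for generic metrics; see \cite{Fl} for a nonlocal approach to that
result. Theorem~\ref{DENSE} needs no genericity.

The plan for Theorem~\ref{MAIN} resembles that of Savin and Valdinoci
\cite{SV}. They draw a density estimate from the gain of integrability
in a Sobolev inequality, which replaces a finer geometric argument. They
prove that inequality one level at a time, starting from a lower bound
for the function
$$ \mu(x):=\int_{\R^n}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+s}}\,dy.$$
To get an upper density estimate, we look for a gain of integrability of
$\mu$ itself. This calls for a different Sobolev inequality. Up to
errors of lower order, $\mu$ is the trace of a nonnegative matrix field
$S$ for which the stress $\mu I-sS$ is divergence free. Such fields are
known to be doubling and to gain the exponent $n/(n-1)$, see
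\cite{Ba,FS,Se}. We need the exponent $1/s$, and in the appendix we reach
$1+1/s$, again by working one level at a time. This reduces
Theorem~\ref{MAIN} to balls where the scaled energy is below a universal
constant, and there we use \cite{WWW}.

From now on, $C$ denotes constants depending only on $n$ and $s$, unless
otherwise stated. We set
$$ J(h):=\frac{1}{|h|^{n+s}}\left((n+s)\frac{h\otimes h}{|h|^2}-I\right),
\qquad
S(x):=\frac1s\int_{\R^n}|\chi_E(x)-\chi_E(y)|\,J(x-y)\,dy.$$
Then $\tr S=\mu$, $|S|\le C\mu$ and
\begin{equation}\label{mu}
\Per_s(E;\Omega)\le\int_\Omega\mu\le2\Per_s(E;\Omega).
\end{equation}

\begin{lemma}\label{STRESS}
Let $E$ be stationary in $\Omega$. Let $X\in C^2$ and $Y\in C^{0,1}$ be
vector fields with compact support in $\Omega$. Then
\begin{align}
\left|\int(\mu I-sS):DX\right|&\le
C\iint\frac{|DX(x)-DX(y)|}{|x-y|^{n+s}}\,dx\,dy,\label{div}\\
\int Y\cdot SY&\ge
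-C\iint\frac{|Y(x)-Y(y)|^2}{|x-y|^{n+s}}\,dx\,dy.\label{pos}
\end{align}
\end{lemma}

\begin{proof}
Write $k(x,y):=|\chi_E(x)-\chi_E(y)|\,|x-y|^{-n-s}$ and
$\theta:=(y-x)/|y-x|$. After a change of variables, stationarity reads
$$ \iint k\left[\dv X(x)+\dv X(y)-(n+s)\int_0^1
\theta\cdot DX\big(x+\tau(y-x)\big)\theta\,d\tau\right]dx\,dy=0,$$
first for smooth $X$ and then, by approximation, for $X\in C^2$. Since
$\mu I-sS=\int k\,(2I-(n+s)\theta\otimes\theta)\,dy$ and $k$ is symmetric,
$$ \int(\mu I-sS):DX=(n+s)\int_0^1\!\!\iint k\;
\theta\cdot\Big(DX\big(x+\tau(y-x)\big)-DX(x)\Big)\theta\,dx\,dy\,d\tau.$$
We bound $k$ by $|x-y|^{-n-s}$, rescale $y-x$ by $\tau$, and obtain
\eqref{div}.

For positive symmetric matrices $B$ we have
$$\int\big(1-\cos(\xi\cdot h)\big)\frac{\det B}{|Bh|^{n+s}}\,dh
=c\,|B^{-1}\xi|^s,$$
with $c>0$. Differentiating at $B=I$ gives
\begin{equation}\label{symbol}
\int\big(1-\cos(\xi\cdot h)\big)J(h)\,dh
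=cs\,|\xi|^{s-2}\,\xi\otimes\xi\ge0.
\end{equation}
Let $u:=\chi_E-\chi_{\CC E}$ and $Z:=uY$. For any quadratic form $Q$,
\begin{align*}
Q\big(Z(x)-Z(y)\big)={}&2|\chi_E(x)-\chi_E(y)|\,\big(Q(Y(x))+Q(Y(y))\big)\\
&+u(x)u(y)\,Q\big(Y(x)-Y(y)\big).
\end{align*}
The choice $Q(z)=|z|^2/|x-y|^{n+s}$ shows that $Z\in H^{s/2}(\R^n)$. Now
take $Q(z)=z\cdot J(x-y)z$ and integrate in $x$ and $y$. The left side is
nonnegative, by Plancherel's theorem and \eqref{symbol}. The first term
on the right gives $4s\int Y\cdot SY$, and \eqref{pos} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
The sets $E_\varepsilon$ show that the exponent is optimal. To prove
\eqref{main}, we scale to $R=1$ and put
$$ \Lambda:=1+\int_{B_2}\mu,\qquad p:=1+\frac1s,\qquad
\frac1{p_\star}:=\frac1p+\frac1n.$$
Note that $1<p_\star<p$. Let $L\ge1$ be a constant to be fixed below.
We say that a ball $B_r(z)\subseteq B_2$ is \emph{light} if
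$\int_{B_r(z)}\mu\le Lr^{n-s}$, and for $x\in\R^n$ we define
$$ \rho(x):=\max\left\{0,\ \sup\Big\{\frac r{10}-|x-z|\ :\
B_r(z)\mbox{ is light}\Big\}\right\}.$$
This function is $1$-Lipschitz, with values in $[0,1/5]$. The heart of
the proof is that, for a suitable $L=L(n,s)$,
\begin{equation}\label{goal}
\int_{B_{7/5}}\rho^{-1-s}\le C\Lambda^{p}.
\end{equation}

We begin by averaging the stress at a scale slightly smaller than $\rho$.
Let $\varepsilon\in(0,1/5)$ and $\rho_\varepsilon:=\max\{\rho,\varepsilon\}$.
A Whitney partition of unity, made of functions supported in balls
$B_{\rho_\varepsilon(x_i)/4}(x_i)$ with bounded overlap, provides a smooth
$\tilde\rho$ with
$$ \rho_\varepsilon/2\le\tilde\rho\le2\rho_\varepsilon,\qquad
|\nabla\tilde\rho|\le C,\qquad|D^2\tilde\rho|\le C/\rho_\varepsilon.$$
Let $t:=\delta\tilde\rho$, where $\delta\in(0,1/20)$ is small enough that
$|\nabla t|\le1/2$. Until $\delta$ and $L$ are fixed, the constants $C$
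do not depend on them, and they never depend on $\varepsilon$. We take
$\psi\in C^\infty_c(B_1)$ with $\int\psi^2=1$ and set
$$ \varphi_y(x):=t(x)^{-n/2}\,\psi\Big(\frac{y-x}{t(x)}\Big),\qquad
K_y(x):=\varphi_y(x)^2\Big(I+\frac{y-x}{t(x)}\otimes\nabla t(x)\Big).$$
Then $\int\varphi_y(x)^2\,dy=1$ for every $x$. For $y\in B_{7/4}$, both
$\varphi_y$ and $K_y$ are supported in $B_{2t(y)}(y)\Subset B_2$. On
their support $t$ is comparable with $t(y)$, and
$$ |\varphi_y|+t(y)|\nabla\varphi_y|\le Ct(y)^{-n/2},\qquad
|K_y|+t(y)|\nabla K_y|\le Ct(y)^{-n}.$$
Therefore
\begin{equation}\label{kern}
\iint\frac{|\varphi_y(x)-\varphi_y(x')|^2+|K_y(x)-K_y(x')|}
{|x-x'|^{n+s}}\,dx\,dx'\le Ct(y)^{-s}.
\end{equation}
For $y\in B_{7/4}$ we define the bounded functions
$$ \bar\mu(y):=\int\mu\,\varphi_y^2\,dx,\qquad
\bar S(y):=\int S\,\varphi_y^2\,dx.$$
We apply \eqref{pos} to $Y=\varphi_y e$, with $e$ any unit vector. By
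\eqref{kern}, there is $C_o=C_o(n,s)\ge1$ such that
$$ A:=\bar S+C_o t^{-s}I\ge0.$$
We write $m:=\tr A=\bar\mu+nC_ot^{-s}$.

Given $X\in C^\infty_c(B_{7/4};\R^n)$, the field
$\bar X(x):=\int X(x+t(x)w)\psi(w)^2\,dw$ is smooth, has compact support
in $B_2$, and satisfies
$$ D\bar X(x)=\int DX(y)\,K_y(x)\,dy.$$
By \eqref{div} and \eqref{kern},
$$ \left|\int(\mu I-sS):D\bar X\right|\le C\int t^{-s}|DX|.$$
Moreover $|K_y-\varphi_y^2I|\le C\delta\varphi_y^2$ and $|S|\le C\mu$.
Hence
\begin{equation}\label{approx}
\left|\int(mI-sA):DX\right|\le C\int(\delta m+t^{-s})\,|DX|.
\end{equation}
By approximation, this holds for $C^1$ fields with compact support in
$B_{7/4}$.

Now we use the Sobolev inequality. Let $\zeta(x):=(9/4-|x|^2)_+$. We
insert $\zeta^nX$ in \eqref{approx} and recall that $t^{-s}\le m$ and
$|A|\le m$. This shows that $\zeta^nA$ satisfies the hypothesis of
Theorem~\ref{SOB} in the appendix, with
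$$ F=C\zeta^n(\delta m+t^{-s}),\qquad G=C\zeta^{n-1}m.$$
Thus
$$ \|\zeta^nm\|_{L^p}\le C\delta\|\zeta^nm\|_{L^p}
+C\|\zeta^nt^{-s}\|_{L^p}+C\|\zeta^{n-1}m\|_{L^{p_\star}}.$$
All these norms are finite. We fix $\delta=\delta(n,s)$ so that the first
term on the right can be absorbed, and we get
\begin{equation}\label{up}
\|\zeta^n\bar\mu\|_{L^p}\le C\|\zeta^n\rho_\varepsilon^{-s}\|_{L^p}
+C\|\zeta^{n-1}\rho_\varepsilon^{-s}\|_{L^{p_\star}}
+C\|\zeta^{n-1}\bar\mu\|_{L^{p_\star}}.
\end{equation}

In the opposite direction, we claim that, for $j\in\{n-1,n\}$,
\begin{equation}\label{low}
\zeta^j\rho_\varepsilon^{-s}\le C+\frac CL\,\MM(\zeta^j\bar\mu)
\qquad\mbox{in }B_{3/2},
\end{equation}
where $\MM$ is the Hardy--Littlewood maximal operator. Let
$x\in B_{3/2}$ and $r:=20\rho_\varepsilon(x)$. If $3/2-|x|\le4r$, then
$\zeta(x)\le C\rho_\varepsilon(x)$ and the left side is bounded, since
$j\ge1$. Otherwise $B_{2r}(x)\subseteq B_{3/2}$, and $\zeta$ is comparable
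with $\zeta(x)$ in this ball. As $r/10>\rho(x)$, the ball $B_r(x)$ is not
light. Also $t\le r$ in $B_r(x)$, so that
$$ \int_{B_{2r}(x)}\bar\mu\ge\int_{B_r(x)}\mu>Lr^{n-s}.$$
This proves \eqref{low}.

We plug \eqref{low} into \eqref{up} and use the maximal theorem in $L^p$
and $L^{p_\star}$. The result is
$$ \|\zeta^n\bar\mu\|_{L^p}\le C+\frac CL\|\zeta^n\bar\mu\|_{L^p}
+C\|\zeta^{n-1}\bar\mu\|_{L^{p_\star}}.$$
We fix $L=L(n,s)$ so that $C/L\le1/2$. To handle the last term, let
$\vartheta:=1-(1+s)/n\in(0,1)$. Then $n\vartheta\le n-1$ and
$1/p_\star=\vartheta/p+1-\vartheta$. Since $\int_{B_{3/2}}\bar\mu\le\Lambda$,
H\"older's inequality gives
$$ \|\zeta^{n-1}\bar\mu\|_{L^{p_\star}}\le
C\|\zeta^n\bar\mu\|_{L^p}^{\vartheta}\,\Lambda^{1-\vartheta}.$$
By Young's inequality, $\|\zeta^n\bar\mu\|_{L^p}\le C\Lambda$, and then
$\|\zeta^n\rho_\varepsilon^{-s}\|_{L^p}\le C\Lambda$ by \eqref{low}. As
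$sp=1+s$, letting $\varepsilon\to0$ proves \eqref{goal}.

It remains to count the light balls. Inside each of them we use the
following perimeter estimate of Wang, Wei and Wu \cite{WWW}, written in
scaled form.

\begin{lemma}\label{WWW}
Let $E$ be stationary in $B_r(z)$, with
$\Per_s(E;B_r(z))\le\Lambda_or^{n-s}$. Then
$\Per(E;B_{r/2}(z))\le C(n,s,\Lambda_o)\,r^{n-1}$.
\end{lemma}

In particular $E$ has finite perimeter in $B_1$, and so its perimeter
measure vanishes on $\mathscr H^{n-1}$-null sets. The set
$N:=\{\rho=0\}\cap B_1$ is one of these. Indeed $\rho\le h$ in the
$h$-neighborhood of $N$, so by \eqref{goal} this neighborhood has volume
$O(h^{1+s})$ as $h\to0$.

For each $x\in B_1\setminus N$ we choose a light ball $B_r(z)$ with
$r/10-|x-z|\ge\rho(x)/2$. Then $x\in B_{r/10}(z)\subseteq B_{7/5}$ and
$$ \rho(z)\le\rho(x)+|x-z|\le r/5.$$
Hence $\rho\le r$ in $B_{r/10}(z)$. By Vitali's lemma, we can select
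disjoint balls $B_{r_i/10}(z_i)$ from this family so that the balls
$B_{r_i/2}(z_i)$ cover $B_1\setminus N$. We use Lemma~\ref{WWW} with
$\Lambda_o=L$, then H\"older's inequality and \eqref{goal}:
$$ \Per(E;B_1)\le C\sum_ir_i^{n-1}\le C\int_{B_{7/5}}\rho^{-1}
\le C\Lambda^{p/(1+s)}=C\Lambda^{1/s}.$$
In view of \eqref{mu}, this is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DOUB}]
Let $R=1$. We test with a barrier, as is done in \cite{Ba,FS} for adjoint
solutions of elliptic equations. Let $\zeta:=(9-|x|^2)_+$ and let
$k\ge4$ be an integer such that $4k(k-1)(1-s)\ge18kn+1$. We sum
\eqref{pos} over the fields $Y=\zeta^{(k-2)/2}(x_ie_j-x_je_i)$, with
$i<j$, and obtain
$$ \int\zeta^{k-2}\,x\cdot Sx\le\int\zeta^{k-2}|x|^2\mu+C.$$
Now \eqref{div}, with $X=\nabla(\zeta^k)$, gives
\begin{align*}
C&\ge\int\Big[4k(k-1)\zeta^{k-2}\big(|x|^2\mu-s\,x\cdot Sx\big)
-2k(n-s)\zeta^{k-1}\mu\Big]\\
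&\ge\int\zeta^{k-2}\Big[4k(k-1)(1-s)|x|^2-18kn\Big]\mu-C.
\end{align*}
The last bracket is at least $1$ outside $B_1$, and at least $-C$ in
$B_1$. So $\int_{B_2}\mu\le C+C\int_{B_1}\mu$, which is \eqref{doub1}.

If $E$ is stationary in $B_8$, we apply Theorem~\ref{MAIN}, then
\eqref{doub1} twice, and finally \eqref{interp}:
\begin{align*}
\Per(E;B_2)&\le C\big(1+\Per_s(E;B_4)\big)^{1/s}\\
&\le C\big(1+\Per_s(E;B_1)\big)^{1/s}\le C\big(1+\Per(E;B_1)\big).
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DENSE}]
Here the constants depend also on $M$ and $O$. Let $\beta$ be the decaying
solution of $\beta''+(1-s)\beta'/y=\beta$ with $\beta(0)=1$, and let
$$ U(x,y):=\sum_k\langle\chi_E,\phi_k\rangle\,\phi_k(x)\,
\beta(\sqrt{\lambda_k}\,y),\qquad(x,y)\in M\times(0,\infty).$$
We recall from \cite{CFS2} that $0\le U\le1$, that
$\dv(y^{1-s}\nabla U)=0$, and that $U$ minimizes
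$\iint y^{1-s}|\nabla U|^2$ among the functions with trace $\chi_E$. The
minimum is a fixed multiple of $\Per_s(E)$. Since $s<1$, the series gives
\begin{equation}\label{moment}
\iint y^{2-s}|\nabla U|^2=C\sum_{\lambda_k>0}\lambda_k^{(s-1)/2}
\langle\chi_E,\phi_k\rangle^2\le C.
\end{equation}
Let
$$ e(x):=\int_0^\infty y^{1-s}|\nabla U|^2\,dy,\qquad
a(x):=\int_0^\infty y^{1-s}|\nabla_xU|^2\,dy.$$
For $h\in C^\infty(M)$, we multiply the equation of $U$ by $y\,U_y\,h$ and
integrate by parts. The boundary terms vanish along suitable sequences
$y\to0$ and $y\to\infty$, because the energy is finite. By \eqref{moment},
\begin{equation}\label{trace}
\int_M(2a-se)\,h=2\iint y^{2-s}U_y\,\nabla_xU\cdot\nabla h
\le C\|\nabla h\|_{L^\infty}.
\end{equation}

Let $\Phi_\tau$ be the flow of $\nabla f$, with $f\in C^\infty(M)$. The
energy of $U(\Phi_{-\tau}(x),y)$ is smooth in $\tau$. It lies above the
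same multiple of $\Per_s(\Phi_\tau(E))$, with equality at $\tau=0$. So its
derivative vanishes there, that is,
\begin{equation}\label{inner}
\int_Me\,\Delta f=2\iint y^{1-s}D^2f(\nabla_xU,\nabla_xU).
\end{equation}
Fix a ball $B\Subset O$ and a smooth function $\omega$ with no critical
points outside $B$. For instance, one can move the critical points of a
Morse function into $B$ by a diffeomorphism. Let $b$ be a bound for
$|D^2\omega|$, and take $f:=\exp(k\omega)$ with $k>0$. The eigenvalues of
$D^2f$ are at most $h:=f\,(k^2|\nabla\omega|^2+kb)$, and
$\Delta f\ge f\,(k^2|\nabla\omega|^2-nkb)$. By \eqref{inner} and
\eqref{trace},
$$ \int_Me\,f\,\Big[(1-s)k^2|\nabla\omega|^2-(n+1)kb\Big]
\le C\|\nabla h\|_{L^\infty}.$$
We fix $k$ so that the bracket is at least $1$ outside $B$. Then
$$ \Per_s(E)\le C\int_Me\le C+C\int_Be.$$

Suppose that $\chi_E$ is a.e.\ equal to a constant $c$ in $O$. We test the
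equation with $(U-c)\eta^2$, where $\eta$ is a cutoff supported in
$O\times[0,2)$ and equal to $1$ in $B\times[0,1]$. This bounds the energy
of $U$ in $B\times(0,1)$ by a constant. The energy in $\{y>1\}$ is bounded
by \eqref{moment}. Hence $\int_Be\le C$ and $\Per_s(E)\le C$, which proves
the first claim. The second follows by covering $M$ with finitely many
small balls.
\end{proof}

\section*{Appendix -- A Sobolev inequality for nonnegative matrix fields}

We now prove the inequality used for Theorem~\ref{MAIN}. As in the
appendix of \cite{SV}, we establish an estimate at a single level and
then add up the levels. Two ideas come from earlier work. The use of
an obstacle problem in place of the Calder\'on--Zygmund decomposition is
taken from the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz
transforms. The special functions, and the way they are integrated, come
from sharp martingale inequalities, see \cite{Bu,Os}.

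We keep the notation $p=1+1/s$ and $1/p_\star=1/p+1/n$. The conjugate
exponent of $p$ is $q:=1+s\in(1,2)$. Given a nonnegative
$g\in C^\infty_c(\R^n)$, let $\phi$ be its Newtonian potential, so that
$\Delta\phi=g$, and let
$$ V:=\sqrt{\frac n{n-1}}\;\Big|D^2\phi-\frac gn\,I\Big|,$$
where $|\cdot|$ is the Hilbert--Schmidt norm. The function $V$ is bounded
and decays like $|x|^{-n}$. We start with the following standard fact.

\begin{lemma}\label{OBST}
For every $\lambda>0$ there is a continuous, compactly supported
$w\in W^{2,2}(\R^n)$ such that $w\ge0$ and $g+\Delta w\le\lambda$ a.e.,
with equality a.e.\ in $\{w>0\}$.
\end{lemma}

\begin{proof}
Choose $T\ge\max\{\lambda,\sup g\}$ and $r$ such that $g=0$ outside $B_r$.
Define $r'\ge r$ by $\lambda|B_{r'}|=T|B_r|$. The radial solution of
$\Delta\bar w=\lambda\chi_{B_{r'}}-T\chi_{B_r}$ that vanishes outside
$B_{r'}$ is radially nonincreasing, hence nonnegative, and
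$g+\Delta\bar w\le\lambda$. Let $w$ minimize
$\int\frac12|\nabla w|^2+(\lambda-g)w$ among the nonnegative functions of
$H^1_0(B_{2r'})$. By the theory of the obstacle problem \cite{KS}, $w$ has
the stated regularity and satisfies the stated relations in $B_{2r'}$,
and it lies below any nonnegative supersolution. So $w\le\bar w$, and we
may extend $w$ by zero.
\end{proof}

This gives the estimate at level $\lambda$.

\begin{lemma}\label{LEVEL}
For every $\lambda>0$,
$$ \int_{\{g+V\le\lambda\}}(V^2-g^2)
+\int_{\{g+V>\lambda\}}(\lambda^2-2\lambda g)\le0.$$
\end{lemma}

\begin{proof}
Let $w$ be as in Lemma~\ref{OBST} and $\Sigma:=\{w>0\}$. We have $D^2w=0$
a.e.\ in $\CC\Sigma$, and so $g\le\lambda$ a.e.\ there. Since
$\int\Delta w=0$, we also have
\begin{equation}\label{mass}
\int_\Sigma g=\lambda|\Sigma|.
\end{equation}
By Plancherel's theorem, $D^2(\phi+w)$ and $\Delta(\phi+w)$ have the same
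$L^2$ norm. Equivalently,
$$ \frac n{n-1}\int\Big|D^2(\phi+w)-\frac{g+\Delta w}n\,I\Big|^2
=\int(g+\Delta w)^2.$$
Keeping only the contribution of $\CC\Sigma$ on the left, we find
$$ \int_{\CC\Sigma}V^2\le\lambda^2|\Sigma|+\int_{\CC\Sigma}g^2.$$
By \eqref{mass}, this can be written as
\begin{equation}\label{sigma}
\int_{\CC\Sigma}(V^2-g^2)+\int_\Sigma(\lambda^2-2\lambda g)\le0.
\end{equation}
Finally, notice that
$$(\lambda^2-2\lambda g)-(V^2-g^2)=(\lambda-g)^2-V^2.$$
This is nonnegative in $\{g+V\le\lambda\}$, and it is negative a.e.\ in
$\{g+V>\lambda\}\cap\CC\Sigma$, where $g\le\lambda$. So the left side of
\eqref{sigma} does not increase when $\Sigma$ is replaced by
$\{g+V>\lambda\}$.
\end{proof}

Next we add up the levels. Let $\ell(x)$ be the largest eigenvalue of
$D^2\phi(x)$.

\begin{lemma}\label{HESS}
We have $\|D^2\phi\|_{L^q}\le C\|g\|_{L^q}$ and
$$ s\,\|\ell\|_{L^q}\le\Big(1-\frac{1-s}n\Big)\|g\|_{L^q}.$$
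\end{lemma}

\begin{proof}
Let $\sigma:=g+V\in L^q$. At each point,
$$ \int_0^\sigma(\lambda^2-2\lambda g)\lambda^{q-3}\,d\lambda
+\int_\sigma^\infty(V^2-g^2)\lambda^{q-3}\,d\lambda
=\frac{2\sigma^{q-1}}{q(2-q)}\Big(V-\frac g{q-1}\Big),$$
and the integrals of the absolute values are at most $C\sigma^q$. So
Lemma~\ref{LEVEL} and Fubini's theorem give
$$ \int(g+V)^{q-1}\Big(V-\frac g{q-1}\Big)\le0.$$
Burkholder's elementary inequality \cite{Bu} states that, for $q\in(1,2)$
and $a,b\ge0$,
$$ b^q-\Big(\frac a{q-1}\Big)^q\le
q^{2-q}\,(a+b)^{q-1}\Big(b-\frac a{q-1}\Big).$$
Since $q-1=s$, we conclude that $s\|V\|_{L^q}\le\|g\|_{L^q}$. The first
claim follows from $|D^2\phi|\le g+V$. The eigenvalues of a traceless
symmetric matrix are at most $\sqrt{(n-1)/n}$ times its norm. Hence
$$ 0\le\ell\le\frac1n\,g+\frac{n-1}n\,V,$$
and the second claim follows as well.
\end{proof}

The constant in the last estimate is less than $1$, and this is what
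allows us to conclude.

\begin{thm}\label{SOB}
Let $A$ be a field of nonnegative symmetric matrices, $m:=\tr A$, and
$F,G\ge0$. Assume that $A$, $F$ and $G$ are bounded and compactly
supported, and that
\begin{equation}\label{hyp}
\left|\int(mI-sA):DX\right|\le\int F\,|DX|+\int G\,|X|
\end{equation}
for every smooth vector field $X$. Then
$$ \|m\|_{L^p}\le C(n,s)\,\big(\|F\|_{L^p}+\|G\|_{L^{p_\star}}\big).$$
\end{thm}

\begin{proof}
Let $g$ be as above, with $\|g\|_{L^q}=1$. The conjugate exponent of
$p_\star$ is $nq/(n-q)$, and $\nabla\phi$ vanishes at infinity. By
Lemma~\ref{HESS} and the classical Sobolev inequality,
$$ \|D^2\phi\|_{L^q}+\|\nabla\phi\|_{L^{nq/(n-q)}}\le C.$$
Since $A\ge0$, we have $A:D^2\phi\le m\ell$. Taking $X=\nabla\phi$ in
\eqref{hyp}, we get
\begin{align*}
\int mg&\le s\int m\ell+C\big(\|F\|_{L^p}+\|G\|_{L^{p_\star}}\big)\\
&\le\Big(1-\frac{1-s}n\Big)\|m\|_{L^p}
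+C\big(\|F\|_{L^p}+\|G\|_{L^{p_\star}}\big).
\end{align*}
As $m\ge0$, the supremum of the left side over all such $g$ is
$\|m\|_{L^p}$. We absorb the first term on the right, and the proof is
complete.
\end{proof}

We close by noting that the gain of integrability is limited by $s$. In
the plane, the field $A=|x|^{-s-2}\,x^\perp\otimes x^\perp$ has trace
$m=|x|^{-s}$, and $mI-sA$ is divergence free. Yet $m$ does not belong to
$L^{2/s}$ near the origin.

\end{document}
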